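\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fL}{\mathfrak L}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\wt}{\widetilde{\tau}}
\newcommand{\Vir}{\mathrm{Vir}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\newtheorem{crlre}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

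\title[Harish-Chandra modules for twisted full toroidal Lie algebras]{Classification of all irreducible Harish-Chandra modules for twisted full toroidal Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, without repetitions, all irreducible modules with finite-dimensional weight spaces over twisted full toroidal Lie algebras. Integrability is not assumed, the level is arbitrary, and the underlying multiloop algebra need not be a Lie torus. Weight spaces are taken with respect to the whole Cartan subalgebra, so the result extends the known classification in the untwisted case as well.

\medskip\noindent
\textbf{MSC:} Primary: 17B67; Secondary: 17B10, 17B66, 17B68, 17B70.\\
\textbf{KEY WORDS:} Harish-Chandra module, twisted toroidal, tensor module, highest weight type.
\end{abstract}

\maketitle

\section{Introduction}

Weight modules with finite-dimensional weight spaces are known as \emph{Harish-Chandra modules}. The irreducible ones have been classified for the Virasoro algebra \cite{M1}, for finite-dimensional reductive Lie algebras \cite{F,M2} and for the vector fields on a torus \cite{BF}. For affine Lie algebras, see \cite{FT,DG}. This paper solves the same problem for the twisted full toroidal Lie algebras, in which all these structures occur together.

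Such an algebra is built from a finite-dimensional simple Lie algebra $\fg$ and $n$ commuting automorphisms of finite order. It has the form $\wt=L\oplus\cZ\oplus\cD$, where $L$ is the twisted multiloop algebra, $\cZ$ consists of $1$-forms on a torus modulo exact forms, and $\cD$ consists of vector fields. Its Cartan subalgebra is the sum of the centre, the space $D$ of degree derivations, and a Cartan subalgebra $\fh$ of the fixed point algebra $\fg_{\bar0}$.

The irreducible \emph{integrable} Harish-Chandra modules were classified by Eswara Rao and Jiang \cite{EJ} in the untwisted case. For a Lie torus $L$, they were classified by Batra and Eswara Rao \cite{BE} at non-zero level and by Pal and Eswara Rao \cite{PR} at level zero. Under similar hypotheses on $L$, Eswara Rao \cite{E2} treated modules of non-zero level on which one degree derivation is bounded above; realizations are given in \cite{B1,BL}. The closest result without integrability is due to Pal \cite{P}, who classified the irreducible modules over the \emph{untwisted} algebra for which the eigenspaces of $D$ \emph{alone} are finite-dimensional. See \cite{LPX} for the case $n=1$ and \cite{Mu} for map algebras. That finiteness condition excludes every module built from an infinite-dimensional $\fg$-module.

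We remove all these restrictions. We show that an irreducible Harish-Chandra module over $\wt$ is of exactly one of three kinds. It is a cuspidal $\cD$-module; or a tensor module attached to a $\gl_n$-module and a graded, possibly infinite-dimensional, weight module for $\fg$; or a module of highest weight type whose top is of one of the first two kinds, in $n-1$ variables. In the last case we single out a canonical parabolic subalgebra, so that no module is listed twice. The main theorem of \cite{PR} is recovered, with the Lie torus hypothesis weakened to $\fg_{\bar0}\ne0$ and with a correction to one of its parameters.

After the preliminaries in Section \ref{S2}, Section \ref{S3} reduces the graded modules that we need to those of \cite{F,M2}. Section \ref{S4} constructs the modules on our list; their weight spaces are controlled by the method of Berman and Billig \cite{BB}. Sections \ref{S5} and \ref{S6} treat modules whose multiplicities are bounded along the null roots (Theorem \ref{T:bounded}). They use the $A$-cover of Billig and Futorny \cite{BF}, applied to currents as in \cite{P}, and the passage to vector fields vanishing at a point from \cite{E1,B2}. An Euler field argument for infinite-dimensional fibres, like the one we use, appears in \cite{Y}. Section \ref{S7} treats all other modules (Theorem \ref{T:hw}). It starts from a dimension count familiar from \cite{M1,LZ,MZ,P}, and replaces the usual analysis of supports by a separation argument. The parabolic subalgebra is then found by imitating the depth of Moy and Prasad \cite{MoP}, and is normalized in the manner of the Langlands classification. Isomorphisms are settled in Section \ref{S8}, and the main result is Theorem \ref{T:main}.

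\section{Notations and Preliminaries}\label{S2}

The ground field is $\CC$, and $\cU(\cdot)$ denotes the universal enveloping algebra.

\subsection{Twisted Full Toroidal Lie Algebras}
The Levi subalgebras that will arise require a slightly more general definition than usual. Let $E$ be a vector space of dimension $n\geqslant0$, let $\Lambda$ be the $\ZZ$-span of a basis of $E$, and let $\Gamma\subseteq\Lambda$ have finite index. Put $G=\Lambda/\Gamma$. We write $\bar\lambda$ for the class of $\lambda\in E$ in $E/\Gamma$, and $(u,\lambda)$ for the pairing of $E^*$ with $E$.

Let $\fa=\bigoplus_{\bar k\in G}\fa_{\bar k}$ be a finite-dimensional graded Lie algebra. Suppose that it has a symmetric invariant form with $(\fa_{\bar k}|\fa_{\bar l})=0$ unless $\bar k+\bar l=\bar0$. Fix an ad-diagonalizable abelian subalgebra $\fh\subseteq\fa_{\bar0}$. Denote its weight spaces by $\fa^\alpha$, and let $\Delta$ be the set of its weights together with $0$.

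Let $A$ be the group algebra of $\Gamma$, with basis $t^r$ $(r\in\Gamma)$. Define
\begin{itemize}
\item $L=\bigoplus_{k\in\Lambda}\fa_{\bar k}\otimes t^k$, and write $x(k)=x\otimes t^k$;
\item $\cD=\mathrm{Der}\,A$, spanned by the maps $d_u(r):t^s\mapsto(u,s)t^{r+s}$, where $u\in E^*$ and $r\in\Gamma$;
\item $\cZ$, spanned by symbols $K_v(r)$ with $v\in E$ and $r\in\Gamma$, which are linear in $v$ and satisfy $K_r(r)=0$.
\end{itemize}
Fix $c_1,c_2\in\CC$. The Lie algebra $\tau=\tau(\fa)=L\oplus\cZ\oplus\cD$ is given by $[L\oplus\cZ,\cZ]=0$ and
\begin{align*}
[x(k),y(l)]&=[x,y](k+l)+(x|y)K_k(k+l),\\
[d_u(r),x(k)]&=(u,k)\,x(k+r),\\
[d_u(r),K_v(s)]&=(u,s)K_v(r+s)+(u,v)K_r(r+s),\\
[d_u(r),d_{u'}(s)]&=(u,s)d_{u'}(r+s)-(u',r)d_u(r+s)\\
&\qquad+\big(c_2(u,r)(u',s)-c_1(u,s)(u',r)\big)K_r(r+s).
\end{align*}
It is graded by $\Lambda$, and its components $\tau_p$ have bounded dimension. Put $D=\{d_u(0)\mid u\in E^*\}$. For $n=0$ we have $\tau=\fa$.

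The \emph{twisted full toroidal Lie algebra} $\wt=\tau(\fg)$ is the following case. We take $n\geqslant1$ and a simple Lie algebra $\fg$ with a non-degenerate invariant form. It is graded by the eigenspaces of arbitrary commuting automorphisms $\sigma_1,\dots,\sigma_n$ of orders $m_1,\dots,m_n$, with $\Lambda=\ZZ^n$ and $\Gamma=\bigoplus m_i\ZZ$. The algebra $\fg_{\bar0}$ is reductive, and $\fh$ is a Cartan subalgebra of it, possibly zero.

In this case $\fg^0_{\bar0}=\fh$, and $\fh$ is the Lie algebra of a torus in $\mathrm{Aut}\,\fg$. Hence $\fh_\QQ=\{h\in\fh\mid\alpha(h)\in\QQ\ \forall\,\alpha\in\Delta\}$ is a rational form of $\fh$. The Killing form $\langle\cdot,\cdot\rangle$ is rational on $\fh_\QQ$ and positive definite on its real span $\fh_\RR$. If $n=1$, then $\fh\neq0$ by \cite[Lemma 8.1]{K}. Therefore $\wt$ satisfies
\begin{equation}\label{H}
n\neq1\quad\text{or}\quad(\fh|\fh)\neq0.
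\end{equation}

\subsection{Harish-Chandra Modules}
For a $\tau$-module $V$, let $V_{\mu,\lambda}$ be the subspace on which $\fh$ acts by $\mu\in\fh^*$ and each $d_u(0)$ acts by $(u,\lambda)$. Put $V^\mu=\bigoplus_{\lambda\in E}V_{\mu,\lambda}$.

\begin{dfn}
$V$ is a \emph{Harish-Chandra module} if $V=\bigoplus V_{\mu,\lambda}$ and all $V_{\mu,\lambda}$ are finite-dimensional. Such a module is \emph{null-bounded} if $\sup_\lambda\dim V_{\mu,\lambda}<\infty$ for each $\mu$. We say that $f\in E^*$ \emph{bounds} $V$ if, for each $\mu$, the set $\{\re(f,\lambda)\mid V_{\mu,\lambda}\ne0\}$ is bounded above.
\end{dfn}

On an irreducible module the central elements $K_v(0)$ act by scalars, so our weight spaces are those of \cite{PR}. The $D$-weights $\lambda$ of an irreducible module lie in one coset of $\Lambda$.

\subsection{Virasoro Subalgebras}
Let $\Vir$ have basis $e_j$ $(j\in\ZZ)$ and a central element $C$, with $[e_i,e_j]=(j-i)e_{i+j}+\delta_{i+j,0}\,i^3C$. Suppose that $r\in\Gamma$ and $(u,r)=1$. Since $K_r(jr)=0$ for $j\ne0$, the assignment
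\begin{equation}\label{vir}
e_j\mapsto d_u(jr),\qquad C\mapsto(c_1-c_2)K_r(0)
\end{equation}
is a homomorphism $\Vir\to\tau$. So each \emph{$r$-string} $\bigoplus_jV_{\mu,\lambda+jr}$ is a $\Vir$-module. We use two known results.

\begin{itemize}
\item[(V1)] \cite{M1,MP} An irreducible weight module for $\Vir$ with bounded multiplicities is killed by $C$. It is either trivial, or its weights include all non-zero elements of a coset of $\ZZ$.
\item[(V2)] \cite[Corollary 3.4]{BF} For each $\ell$ there is an $m$ such that all
\[
\Omega^{(m)}_{a,b}=\sum_{i=0}^m(-1)^i\binom mi e_{a-i}e_{b+i}\qquad(a,b\in\ZZ)
\]
annihilate every weight module for $\Vir/\CC C$ with bounded multiplicities and length at most $\ell$.
\end{itemize}
Any larger $m$ also works, because $\Omega^{(m+1)}_{a,b}=\Omega^{(m)}_{a,b}-\Omega^{(m)}_{a-1,b+1}$. By (V1), a string with multiplicities at most $N$ has length at most $2N$.

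\begin{lmma}\label{L:growth}
For each $N$ there is a $J\geqslant1$ with the following property. If an irreducible highest weight $\Vir$-module of highest weight $a$ has multiplicities at most $N$ at the weights $a,a-1,\dots,a-J$, then $a=0$.
\end{lmma}

\begin{proof}
Let $c$ be the scalar by which $C$ acts. The multiplicities are ranks of Shapovalov matrices, whose entries are polynomials in $(a,c)$. So the condition defines a Zariski closed subset of $\CC^2$, which decreases with $J$. This chain stabilizes, and its intersection is contained in $\{(0,0)\}$ by (V1).
\end{proof}

\subsection{Levi Subalgebras}\label{SS:Levi}
Take $\tau=\wt$. Call $f\in E^*$ \emph{primitive} if $(f,\Lambda)=\ZZ$. For such an $f$ and $h\in\fh_\QQ$, put $\xi=h+d_f(0)$. The eigenvalues of $\ad\xi$ lie in a cyclic subgroup of $\QQ$, and their signs give a decomposition
\[
\wt=\tau^-\oplus\tau^0\oplus\tau^+.
\]
For each $f$, fix $w\in\Lambda$ with $(f,w)=1$. Put $E'=\ker f$, $\Lambda'=\Lambda\cap E'$ and $\Gamma'=\Gamma\cap E'$, and identify $E'^*$ with $\{u\in E^*\mid(u,w)=0\}$. The spaces
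\[
\fl_{p+\Gamma'}=\bigoplus_{\alpha\in\Delta,\ \alpha(h)\in\ZZ}\fg^\alpha_{\overline{p-\alpha(h)w}}\qquad(p\in\Lambda')
\]
form a $\Lambda'/\Gamma'$-graded subalgebra $\fl$ of $\fg$. If $(f,\Gamma)=e\ZZ$, then $\fl$ is the fixed algebra of the finite order automorphism acting on $\fg^\alpha_{\bar k}$ by $\exp\big(2\pi i(\alpha(h)+(f,k))/e\big)$. So $\fl$ is reductive.

Define $\fa_{f,h}=\fl\oplus\CC\mathbf d\oplus\CC\mathbf k$, with $\mathbf d,\mathbf k$ of degree zero, $\mathbf k$ central, and bracket
\[
[x,y]'=[x,y]-(h|[x,y])\mathbf k,\qquad[\mathbf d,x]'=-[h,x]\qquad(x,y\in\fl).
\]
Extend the form by declaring $\mathbf d,\mathbf k$ isotropic and orthogonal to $\fl$, with $(\mathbf d|\mathbf k)=1$. The map $x\mapsto x-(h|x)\mathbf k$ embeds $\fl$, with central complement spanned by $h+\mathbf d$ and $\mathbf k$. Thus $\fa_{f,h}\cong\fl\oplus\CC^2$ is reductive. We equip it with the diagonalizable subalgebra $\fh\oplus\CC\mathbf d\oplus\CC\mathbf k$, so that \eqref{H} holds.

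\begin{lmma}\label{L:Levi}
$\tau^0$ is isomorphic to the algebra $\tau(\fa_{f,h})$ formed with $E',\Lambda',\Gamma'$.
\end{lmma}

\begin{proof}
For $x\in\fl_{p+\Gamma'}$ of weight $\alpha$, send $x(p)$ to $x(p-\alpha(h)w)$. Send $\mathbf d(r)$ to $d_f(r)$ and $\mathbf k(r)$ to $K_w(r)$. Send $d_u(r)$ and $K_v(r)$, for $u\in E'^*$ and $v\in E'$, to the elements of the same name. This is a linear bijection onto $\tau^0$. Comparing brackets requires only the following observations. The terms with $c_1,c_2$ vanish when one argument is $d_f(r)$, as $(f,\Gamma')=0$. Next, $[d_f(r),K_w(s)]=K_r(r+s)$. Finally, $K_{p-\alpha(h)w}=K_p-\alpha(h)K_w$ and $\alpha(h)(x|y)=(h|[x,y])$.
\end{proof}

\section{Graded-Irreducible Weight Modules}\label{S3}

\begin{dfn}
An $\fa$-module $M=\bigoplus_{\bar\lambda\in E/\Gamma}M_{\bar\lambda}$ is \emph{admissible} if $\fa_{\bar k}M_{\bar\lambda}\subseteq M_{\bar\lambda+\bar k}$, it is graded-irreducible, and it is a sum of finite-dimensional $\fh$-weight spaces. Isomorphisms of admissible modules are required to preserve degrees.
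\end{dfn}

The degrees of $M$ lie in one coset of $G$. For $\beta\in E$, define the \emph{shift} $M[\beta]$ by $M[\beta]_{\bar\lambda}=M_{\bar\lambda-\bar\beta}$. Put
\[
\Lambda_M=\{\beta\in E\mid M[\beta]\cong M\},\qquad\text{so that}\quad\Gamma\subseteq\Lambda_M\subseteq\Lambda.
\]
The character group $\widehat G$ acts on $\fa$ by automorphisms, and hence on modules by twisting $S\mapsto S^\chi$. Part (1) below is standard Clifford theory; compare \cite{EK}.

\begin{ppsn}\label{P:graded}
\begin{enumerate}
\item Taking irreducible summands gives a bijection from admissible modules, up to isomorphism and shift, to $\widehat G$-orbits of irreducible $\fa$-modules with finite-dimensional $\fh$-weight spaces.
\item Let $\fa$ be reductive, with a Cartan subalgebra $\mathfrak t\supseteq\fh$. The irreducible modules in (1) are exactly the irreducible $\mathfrak t$-weight modules $S$ with finite multiplicities such that no non-zero element of $P(S)$ vanishes on $\fh$. Here $P(S)$ is the monoid generated by the roots whose root vectors act injectively on $S$.
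\end{enumerate}
\end{ppsn}

\begin{proof}
(1) For irreducible $S$, the graded module $S\otimes\CC[G]$ is isomorphic to $\bigoplus_\chi S^\chi$ as an ungraded module. It has finite length, so it contains a graded-irreducible submodule. Conversely, let $M$ be admissible and shifted so as to be $G$-graded. It is cyclic, so it has an irreducible quotient $q:M\to S$. The map $z\mapsto q(z)\otimes\bar k$ for $z\in M_{\bar k}$ embeds $M$ in $S\otimes\CC[G]$. So $M$ is a finite sum of twists of $S$, and all twists occur because $M^\chi\cong M$. If $M$ and $M'$ give the same orbit, there is a non-zero homomorphism $M\to M'$. A non-zero homogeneous component of it is an isomorphism onto a shift of $M'$.

(2) If $S$ has finite-dimensional $\fh$-weight spaces, then $\mathfrak t$ has an eigenvector, so $S$ is a $\mathfrak t$-weight module with finite multiplicities. On any such irreducible module, each root vector is injective or locally nilpotent. By the PBW theorem the $\mathfrak t$-weights lie in finitely many translates of $P(S)$, and they contain one translate. So the $\fh$-multiplicities are finite exactly when the restriction $P(S)\to\fh^*$ has finite fibres. By Dickson's lemma, an infinite fibre contains two distinct elements whose difference is in $P(S)$. The claim follows.
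\end{proof}

The irreducible $\mathfrak t$-weight modules with finite multiplicities are classified in \cite{F,M2}. So the admissible modules for $\fg$ and for $\fa_{f,h}$ are known.

\section{Explicit Realizations}\label{S4}

\subsection{Tensor Modules}
Identify $\gl(E)$ with $E\otimes E^*$, where $r\otimes u$ is the map $s\mapsto(u,s)r$. Let $U$ be a finite-dimensional irreducible $\gl(E)$-module and $M$ an admissible $\fa$-module. Define
\[
T(U,M)=\bigoplus_{\lambda\in E}U\otimes M_{\bar\lambda}\otimes t^\lambda,
\]
on which $\cZ$ acts by zero and, for $z\in U\otimes M_{\bar\lambda}$,
\begin{equation}\label{tensor}
\begin{aligned}
x(k)(z\otimes t^\lambda)&=xz\otimes t^{\lambda+k},\\
d_u(r)(z\otimes t^\lambda)&=\big((u,\lambda)z+(r\otimes u)z\big)\otimes t^{\lambda+r}.
\end{aligned}
\end{equation}
This is a null-bounded $\tau$-module. For $n=0$ it is just $M$.

An \emph{$A\tau$-module} is a $\tau$-module killed by $\cZ$, with an action of $A$ that commutes with $L$ and satisfies $[d_u(r),t^s]=(u,s)t^{r+s}$. Multiplication on the last factor makes $T(U,M)$ an $A\tau$-module.

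\begin{ppsn}\label{P:tensor}
If $\fa M\neq0$, then $T(U,M)$ is an irreducible $\tau$-module, and it determines $U$ and $M$ up to isomorphism.
\end{ppsn}

\begin{proof}
By \eqref{tensor}, the $A\tau$-submodules correspond to the graded $(\gl(E)\oplus\fa)$-submodules of $U\otimes M$. So there are no proper non-zero ones. Let $W\neq0$ be a $\tau$-submodule. Then $LW\subseteq W$ is an $A\tau$-submodule, because $t^rx(k)$ acts as $x(k+r)$. It is non-zero because $M$ has no non-zero $\fa$-invariants. Hence $W=T(U,M)$.

The same two facts show that a $\tau$-isomorphism between two such modules commutes with $A$. It therefore induces a graded isomorphism $U\otimes M\cong U'\otimes M'$, which gives $U\cong U'$ and $M\cong M'$.
\end{proof}

A weight module for $\cD$ is \emph{cuspidal} if its multiplicities are bounded. The irreducible ones are listed in \cite{BF}. Each is a subquotient of some $T(U,M)$ with $M$ a trivial one-dimensional module. We regard them as $\tau$-modules killed by $L\oplus\cZ$.

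\begin{dfn}
$\cB(\fa)$ is the set of isomorphism classes of the irreducible cuspidal $\cD$-modules and of the modules $T(U,M)$ with $\fa M\neq0$.
\end{dfn}

\subsection{Modules of Highest Weight Type}
Keep the notation of Subsection \ref{SS:Levi}. Let $Y$ be a $\tau^0$-module on which $\xi$ acts by a scalar. Let $\tau^+$ act on $Y$ by zero, and induce to $\wt$. Denote by $\LL_{f,h}(Y)$ the quotient of the induced module by the largest submodule that meets $Y$ trivially. It is irreducible if $Y$ is.

\begin{ppsn}\label{P:finite}
If $X\in\cB(\fa_{f,h})$, then $\LL_{f,h}(X)$ is an irreducible Harish-Chandra module for $\wt$, and $f$ bounds it.
\end{ppsn}

\begin{proof}
The real parts of the eigenvalues of $\xi$ are bounded above, so $f$ bounds the module. A vector lying $\xi$-distance $\theta$ below $Y$ vanishes in $\LL_{f,h}(Y)$ if and only if it is killed by all elements of $\cU(\tau^+)$ of degree $\theta$. Hence $\LL_{f,h}$ preserves injections and surjections. It is thus enough to show that $\LL_{f,h}(T)$ has finite-dimensional weight spaces for a tensor module $T=T(U,M)$ over $\tau^0$.

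Each eigenspace of $\ad\xi$ is spanned by finitely many families $\{y(k+r)\mid r\in\Gamma'\}$. Here $k$ is fixed, and $y$ is a homogeneous weight vector of $\fg$ or one of the symbols $d_u,K_v$. The brackets of these families, and their action on $T$, have coefficients that are polynomial in the parameters $r$ and in the exponent of $t$.

By the PBW theorem, a weight space of $\LL_{f,h}(T)$ is spanned by finitely many families
\[
v(\mathbf r)=y_1(k_1+r_1)\cdots y_a(k_a+r_a)\,(z\otimes t^{\nu-r_1-\dots-r_a}),\qquad\mathbf r\in(\Gamma')^a,
\]
with factors in $\tau^-$. We used here that the weight spaces of $U\otimes M$ are finite-dimensional. Likewise, the relevant component of $\cU(\tau^+)$ is spanned by finitely many families of monomials $g(\mathbf s)$.

Commuting $g(\mathbf s)$ to the right shows that $g(\mathbf s)v(\mathbf r)$ equals a polynomial in $(\mathbf r,\mathbf s)$ with values in $U\otimes M$, tensored with a power of $t$ independent of $\mathbf r$. Let $N$ bound the degrees of these finitely many polynomials. Then $\sum_ib_iv(\mathbf r_i)=0$ whenever $\sum_ib_iF(\mathbf r_i)=0$ for all polynomials $F$ of degree at most $N$. So each family $v(\mathbf r)$ spans a finite-dimensional space.
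\end{proof}

\begin{dfn}\label{D:reduced}
A triple $(f,h,X)$ is \emph{reduced} if $f$ is primitive, $h\in\fh_\QQ$, $X\in\cB(\fa_{f,h})$ is not the trivial module, and the following holds:
\begin{itemize}
\item[(R)] if $h'\in\fh_\RR$ and $\re\mu(h')$ is bounded above on the $\fh$-weights $\mu$ of $X$, then $\langle h,h'\rangle\geqslant0$.
\end{itemize}
\end{dfn}

Condition (R) is automatic for $h=0$. For $X=T(U,M)$ it depends only on the weights of $M$.

\section{Null-Bounded Modules}\label{S5}

In this section $\fa$ is arbitrary, $n\geqslant1$, and $V$ is an irreducible null-bounded $\tau$-module with $\cZ V=0$ and $LV\neq0$. We shall prove the following.

\begin{ppsn}\label{P:cover}
$V\cong T(U,M)$ for some $U$ and some admissible $M$ with $\fa M\ne0$.
\end{ppsn}

Fix a basis $\gamma_1,\dots,\gamma_n$ of $\Gamma$. Let $|\cdot|$ be the maximum norm in the corresponding coordinates.

\begin{lmma}\label{L:diff}
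Fix $\mu$. For all sufficiently large even $m$,
\[
\sum_{i=0}^m(-1)^i\binom mi x(l-ir)\,d_u(ir)\,V^\mu=0
\]
for all $0\ne r\in\Gamma$, $u\in E^*$, $l\in\Lambda$ and $x\in\fa_{\bar l}$.
\end{lmma}

\begin{proof}
By linearity, assume that $(u,r)=1$ and that $x$ is a weight vector. Use \eqref{vir}. By (V2), for large even $m\geqslant2$, independent of $r$ and $u$, all $\Omega^{(m)}_{a,b}$ kill $V^{\mu+\alpha}$ for every $\alpha\in\Delta$. Put $x_j=x(l+jr)$ and $c=(u,l)$, so that $[e_i,x_j]=(c+j)x_{i+j}$. Put $P_b=\sum_i(-1)^i\binom mi x_{-b-i}e_{b+i}$. Then
\begin{align*}
[\Omega^{(m)}_{a,b},x_{-a-b}]&=(c-a-b)\sum_i(-1)^i\binom mi\big(x_{-b-i}e_{b+i}+e_{a-i}x_{i-a}\big)\\
&=(c-a-b)(P_b+P_{a-m}).
\end{align*}
For the second equality, note that $[e_{a-i},x_{i-a}]=(c+i-a)x_0$ is linear in $i$ and so drops out of the sum; then replace $i$ by $m-i$. Hence $P_b+P_{b'}$ kills $V^\mu$ whenever $b+b'+m\neq c$. For large $b$, both $2P_b$ and $P_b+P_0$ therefore kill $V^\mu$, and so does $P_0$.
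\end{proof}

\begin{lmma}\label{L:cover}
There are an irreducible $A\tau$-module $Y$, which is a Harish-Chandra module, and a surjective $\tau$-homomorphism $Y\to V$.
\end{lmma}

\begin{proof}
Regard $L$ as an ideal of $\tau/\cZ$. Then $L\otimes V$ is an $A\tau$-module, with $A$ acting on the first factor. The action map $\pi:L\otimes V\to V$ is a surjective $\tau$-homomorphism. The largest $A$-submodule $R$ of $\ker\pi$ is $\tau$-stable. Put $\widehat V=(L\otimes V)/R$.

The space $\widehat V_{\mu,\lambda}$ is spanned by the elements $x(l)\otimes v$ with $x\in\fa^\alpha_{\bar l}$ and $v\in V_{\mu-\alpha,\lambda-l}$. Choose $m$ as in Lemma \ref{L:diff} for all the weights $\mu-\alpha$. If $l\neq\lambda$, choose $u$ with $(u,\lambda-l)=1$, so that $d_u(0)v=v$. Since the lemma holds for all $l$, we have
\[
x(l)\otimes v\equiv-\sum_{i=1}^m(-1)^i\binom mi x(l-ir)\otimes d_u(ir)v\pmod R.
\]
If the $j$-th coordinate of $l$ exceeds $m$ in absolute value, one of the choices $r=\pm\gamma_j$ lowers that absolute value in every term and leaves the other coordinates unchanged. So the elements with $|l|\leqslant m$ or $l=\lambda$ already span, and $\dim\widehat V_{\mu,\lambda}<\infty$.

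By the definition of $R$, every non-zero $A\tau$-submodule of $\widehat V$ maps onto $V$. Fix a weight $(\mu,\lambda)$ of $V$. Choose such a submodule with the smallest $(\mu,\lambda)$-weight space, and let $Y$ be generated by that weight space. Every non-zero $A\tau$-submodule of $Y$ contains this weight space, so $Y$ is irreducible.
\end{proof}

Let $\fm\subset A$ be the ideal generated by all $t^r-1$. Put $z_j=t^{\gamma_j}$ and $\partial_j=\partial/\partial z_j$.

\begin{lmma}\label{L:ideal}
An ideal $J$ of finite codimension in the Lie algebra $\fm\cD$ contains $\fm^N\cD$ for some $N$.
\end{lmma}

\begin{proof}
Fix $j$. By finite codimension there is a non-zero $F\in(z_j-1)\CC[z_j]$ such that $\zeta=F\partial_j$ and $z_j\zeta$ both lie in $J$. For $\eta\in\fm\cD$, the ideal $J$ then contains
\[
[\zeta,z_j\eta]-[z_j\zeta,\eta]=F\eta+\eta(z_j)\zeta.
\]
Taking $\eta=gF\partial_i$ with $g\in A$ gives $F^2\cD\subseteq J$. So the ideal $I=\{g\in A\mid g\cD\subseteq J\}$ meets $\CC[z_j]$ in a non-zero ideal $(q)$. The identity $\eta(g)\eta'=[\eta,g\eta']-g[\eta,\eta']$ shows that $I$ is stable under $\fm\cD$. Hence $q$ divides $(z_j-1)\,dq/dz_j$, which forces $q$ to be a power of $z_j-1$ up to a scalar. As $j$ was arbitrary, $I$ contains a power of $\fm$.
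\end{proof}

\begin{proof}[Proof of Proposition \ref{P:cover}]
Take $Y$ from Lemma \ref{L:cover} and put $\overline Y=Y/\fm Y$. This is an $E/\Gamma$-graded module over $\fL=\fm\cD\ltimes L$. Its $\fh$-weight spaces $\overline Y^\mu$ are finite-dimensional, since $G$ is finite. The $D$-eigenspace of $Y$ of weight $\lambda$ maps bijectively onto $\overline Y_{\bar\lambda}$. Thus $Y=\bigoplus_\lambda\overline Y_{\bar\lambda}\otimes t^\lambda$, with
\begin{equation}\label{fibre}
\begin{aligned}
x(k)(y\otimes t^\lambda)&=x(k)y\otimes t^{\lambda+k},\\
d_u(r)(y\otimes t^\lambda)&=\big((u,\lambda)y+(d_u(r)-d_u(0))y\big)\otimes t^{\lambda+r}.
\end{aligned}
\end{equation}
It follows that $\overline Y$ is graded-irreducible.

Put $\fL^{(j)}=\fm^{j+1}\cD\oplus\fm^jL$. Fix $\mu$. By Lemma \ref{L:ideal}, some $\fm^N\cD$ kills $\overline Y^{\mu+\alpha}$ for all $\alpha\in\Delta$. Since $[\fm^N\cD,L]=\fm^NL$, the space $\fL^{(N)}$ kills $\overline Y^\mu$.

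The Euler field $\mathcal E=\sum_j(z_j-1)\partial_j$ preserves each $\overline Y^\mu_{\bar\lambda}$, and $\ad\mathcal E$ acts on $\fL^{(j)}/\fL^{(j+1)}$ by the scalar $j$. So for $y\in\fL^{(j)}$, the element $\prod_{i=j}^{N}(\ad\mathcal E-i)\,y$ kills $\overline Y^\mu$. Let $\overline Y_{\geqslant a}$ be the sum of the generalized eigenspaces of $\mathcal E$ for the eigenvalues $a,a+1,\dots$. We have shown that
\[
\fL^{(j)}\overline Y_{\geqslant a}\subseteq\overline Y_{\geqslant a+j}.
\]
In particular each $\overline Y_{\geqslant a}$ is a graded submodule. If $a$ is an eigenvalue, then $\overline Y_{\geqslant a}=\overline Y$ and $\overline Y_{\geqslant a+1}=0$. Hence $\fL^{(1)}\overline Y=0$.

Now $\fL/\fL^{(1)}\cong\gl(E)\oplus\fa$, via $d_u(r)-d_u(0)\mapsto r\otimes u$ and $x(k)\mapsto x$. Choose an irreducible $\gl(E)$-submodule $U$ of some non-zero $\overline Y^\mu_{\bar\lambda}$. Then $\overline Y\cong U\otimes M$, where $M=\mathrm{Hom}_{\gl(E)}(U,\overline Y)$ is admissible. By \eqref{fibre}, $Y\cong T(U,M)$. As $LV\neq0$, we have $\fa M\ne0$. So $Y$ is an irreducible $\tau$-module by Proposition \ref{P:tensor}, and $V\cong Y$.
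\end{proof}

\section{Action of the Central Operators}\label{S6}

\begin{thm}\label{T:bounded}
Suppose that \eqref{H} holds. Then $\cZ$ acts by zero on every irreducible null-bounded $\tau$-module. The isomorphism classes of these modules form the set $\cB(\fa)$.
\end{thm}

\begin{proof}
The case $n=0$ is trivial, so let $n\geqslant1$. By Propositions \ref{P:tensor} and \ref{P:cover}, only the first assertion needs proof. Let $V$ be such a module. Fix $\mu$ with $V^\mu\neq0$, and let $N$ bound the multiplicities in $V^\mu$.

\emph{Step 1: the level is zero.} Let $0\neq r\in\Gamma$. If $n\geqslant2$, choose $u,v$ with $(u,r)=0$ and $(u,v)=1$, and put $p_i=d_u(ir)$ and $q_i=K_v(-ir)$ for $i=1,2$. If $n=1$, choose $h_0\in\fh$ with $(h_0|h_0)=1$, and put $p_i=h_0(ir)$ and $q_i=h_0(-ir)$. In both cases
\[
[p_i,p_j]=[q_i,q_j]=0,\qquad[p_i,q_j]=i\,\delta_{ij}K_r(0).
\]
If $K_r(0)$ acts by a non-zero scalar, an $r$-string in $V^\mu$ is a module for the second Weyl algebra. Monomials of degree at most $s$, applied to a weight vector, span a space of dimension at most $(4s+1)N$. This contradicts Bernstein's inequality \cite[Chapter 9]{Co}, by which the growth is at least quadratic. So all $K_v(0)$ act by zero. This finishes the proof for $n=1$, and we now assume $n\geqslant2$.

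\emph{Step 2: nilpotence.} Let $0\ne v\in E$. Choose $r\in\Gamma\setminus\CC v$, and $u$ with $(u,r)=1$ and $(u,v)=0$. Then
\begin{equation}\label{dK}
[d_u(s),K_v(p)]=(u,p)K_v(p+s)\qquad(s,p\in\Gamma).
\end{equation}
So the operators $d_u(jr)$ and $K_v(jr)$ make each $r$-string in $V^\mu$ a module for the one-variable algebra $\tau(\CC)$, with $\fh=0$ and with its own $\cZ$ acting by zero. This module has length at most $2N$.

By Proposition \ref{P:cover}, a composition factor on which some $K_v(jr)$ acts non-trivially is a tensor module on which $K_v(0)$ is a non-zero scalar. Step 1 excludes this. Hence $K_v(r)^{2N}V^\mu=0$.

\emph{Step 3: a common kernel.} We argue as in \cite[Section 4]{PR}. The annihilator of $V^\mu$ in the symmetric algebra of $\cZ$ is stable under $\cD$. We claim that it contains
\[
K_v(p_1)\cdots K_v(p_a)K_v(r)^{2N-a}\qquad(p_1,\dots,p_a\in\Gamma)
\]
for $0\leqslant a\leqslant2N$. The case $a=0$ is Step 2. If $a<2N$, apply $\ad d_u(p_{a+1}-r)$ to this element and use \eqref{dK}. The result is a sum of elements of the same shape, plus $2N-a$ times the desired element for $a+1$. The claim follows by induction.

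Letting $v$ run over a basis of $E$, we find that any product of $2Nn$ elements of $\cZ$ kills $V^\mu$. So some non-zero vector is killed by $\cZ$. Such vectors form a submodule, whence $\cZ V=0$.
\end{proof}

\section{Classification of the Remaining Modules}\label{S7}

In this section $\tau=\wt$, and $V$ is an irreducible Harish-Chandra module that is \emph{not} null-bounded. Our aim is the following result.

\begin{thm}\label{T:hw}
$V\cong\LL_{f,h}(X)$ for some reduced triple $(f,h,X)$.
\end{thm}

\subsection{The Direction $f$}
For $k\in\Gamma$ and $R>0$, put
\[
B(k,R)=\{p\in\Lambda\setminus\{0\}:|p-k|\leqslant R\}.
\]
We say that $B(k,R)$ \emph{kills} a vector $v$ if $\tau_pv=0$ for all $p\in B(k,R)$.

\begin{lmma}\label{L:box}
Let $R\geqslant4$. If $B(k,4)$ and $B(k',R)$ kill $v$, then so does $B(k+k',R+1)$.
\end{lmma}

\begin{proof}
We first show that $\tau_{r+l}\subseteq[\tau_r,\tau_l]$ if $r\in\Gamma$, $l\in\Lambda$ and $l\notin\{0,r,-r\}$. The elements $x(r+l)$ arise as $[d_u(r),x(l)]$ with $(u,l)=1$. Now let $l\in\Gamma$. If $n=1$, then $\cZ$ vanishes in degree $r+l$. If $n\geqslant2$ and $v'\notin\CC l$, then $K_{v'}(r+l)=[d_u(r),K_{v'}(l)]$ for any $u$ with $(u,l)=1$ and $(u,v')=0$; such $v'$ span $E$. Finally, $[d_u(r),d_u(l)]\equiv(u,l-r)d_u(r+l)$ modulo $\cZ$, and the $u$ with $(u,l-r)\neq0$ span $E^*$.

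Let $p=k+k'+b$ be non-zero, with $|b|\leqslant R+1$. Let $\epsilon=\sum\pm\gamma_j$, with the signs of the coordinates of $b$. For $s=1,2,3,4$, put $r=k+s\epsilon$ and $l=k'+b-s\epsilon$. Then $|r-k|\leqslant4$ and $|l-k'|\leqslant R$. Each of the equalities $r=0$, $l=0$ and $r=l$ holds for at most one $s$. For a remaining $s$, both $\tau_r$ and $\tau_l$ kill $v$, and hence so does $\tau_p$.
\end{proof}

Define
\[
\Sigma=\{k\in\Gamma\mid B(k,4)\text{ kills some non-zero vector of }V\}.
\]

\begin{lmma}\label{L:Sigma}
\begin{enumerate}
\item If $k\in\Sigma$, $v\in V$ and $R>0$, then $B(jk,R)$ kills $v$ for all large $j$.
\item $0$ is not in the convex hull of $\Sigma$.
\item If $k\in\Sigma$, then for all $\mu,\lambda$ we have $V_{\mu,\lambda+jk}=0$ for large $j$.
\end{enumerate}
\end{lmma}

\begin{proof}
By Lemma \ref{L:box}, a vector killed by $B(k,4)$ is killed by $B(jk,j+3)$ for all $j\geqslant1$. For $k=0$, it is then killed by every $\tau_p$ with $p\neq0$. Such vectors form a submodule. If it were non-zero, $V$ would have a single $D$-weight and would be null-bounded. So $0\notin\Sigma$.

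(1) The vectors with the stated property for all $R$ form a non-zero subspace. It is a submodule, because $\tau_p\tau_qv\subseteq\tau_q\tau_pv+\tau_{p+q}v$, and $p+q\ne0$ for $p\in B(jk,R)$ with $j$ large.

(2) Since $\Sigma\subseteq\Gamma$, it suffices to exclude a relation $k_1+\dots+k_s=0$ with $k_i\in\Sigma$. By (1), for large $j$ all the sets $B(jk_i,4)$ kill one non-zero vector. Lemma \ref{L:box} then gives $0\in\Sigma$, a contradiction.

(3) Use \eqref{vir} with $r=k$, and let $C$ act by $c$. By (1) there is an $N\geqslant1$ with $e_iV_{\mu,\lambda}=0$ for $i\geqslant N$. Let $j\geqslant N$ and $v\in V_{\mu,\lambda+jk}$, so that $e_{-j}v\in V_{\mu,\lambda}$. If $i\geqslant0$ and $e_{i+j}v=0$, then
\[
0=[e_{i+j},e_{-j}]v=-(i+2j)e_iv+\delta_{i,0}\,j^3c\,v.
\]
By (1), $e_iv=0$ for large $i$. Descending induction now gives $e_iv=0$ for all $i\geqslant1$. The case $i=0$ then gives $\big(cj^3-2j((u,\lambda)+j)\big)v=0$. The scalar is a non-zero polynomial in $j$, so $v=0$ for large $j$.
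\end{proof}

\begin{ppsn}\label{P:f}
There is a unique primitive $f$ that bounds $V$. For each $\mu\in\fh^*$ and $\theta\in\RR$, the dimensions of the spaces $V_{\mu,\lambda}$ with $\re(f,\lambda)\geqslant\theta$ are bounded.
\end{ppsn}

\begin{proof}
Put
\[
c(\mu,\lambda)=\max_p\dim\tau_p\cdot\sum_{\alpha\in\Delta}\ \sum_{b\in\Lambda,\ |b|\leqslant4}\dim V_{\mu+\alpha,\lambda+b}.
\]
If $k\in\Gamma\setminus\Sigma$, then bases of the spaces $\tau_p$ with $p\in B(k,4)$ have no common kernel on $V_{\mu,\lambda-k}$. Therefore
\begin{equation}\label{count}
\dim V_{\mu,\lambda-k}\leqslant c(\mu,\lambda)\qquad(k\in\Gamma\setminus\Sigma).
\end{equation}
The $D$-weights of $V$ lie in finitely many cosets of $\Gamma$. As $V$ is not null-bounded, \eqref{count} shows that $\Sigma$ is non-empty.

By Lemma \ref{L:Sigma}(2), there is a non-zero $f\in E^*$ that is real on $\Lambda$ and non-negative on $\Sigma$. Now \eqref{count} gives
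\[
\dim V_{\mu,\lambda'}\leqslant c(\mu,\lambda)\qquad\text{whenever }\lambda'\in\lambda+\Gamma\text{ and }(f,\lambda'-\lambda)>0.
\]
Choosing in each coset a $\lambda$ with $\re(f,\lambda)<\theta$ proves the bound on dimensions. By Lemma \ref{L:Sigma}(3), each coset also contains a $\lambda$ with $c(\mu,\lambda)=0$. Hence $f$ bounds $V$.

Suppose that $(f,\Gamma)$ is dense in $\RR$. Choose a weight $(\mu,\lambda)$ with $\lambda\neq0$. Let $N$ bound $\dim V_{\mu,\lambda'}$ for $\re(f,\lambda')\geqslant\re(f,\lambda)-1$, and take $J$ from Lemma \ref{L:growth}. Since $\Gamma\cap\CC\lambda$ is cyclic, there is a $q\in\Gamma\setminus\CC\lambda$ with $0<(f,q)<1/J$.

Let $\lambda'=\lambda+iq$, with $i\geqslant0$, be the highest weight of the $q$-string through $(\mu,\lambda)$. Then $\lambda'\neq0$, so we can choose $u$ with $(u,q)=1$ and $(u,\lambda')\neq0$. The string now has an irreducible highest weight subquotient of non-zero highest weight. Its multiplicities down to depth $J$ are at most $N$, which contradicts Lemma \ref{L:growth}. So $(f,\Gamma)$ is cyclic, and a positive multiple of $f$ is primitive.

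Finally, let $f'$ be primitive and bound $V$. If $k\in\Gamma$ and $(f',k)>0$, then $B(jk,4)$ kills a given weight vector for large $j$. So $jk\in\Sigma$ and $(f,k)\geqslant0$. This forces $f'=f$.
\end{proof}

\subsection{The Element $h$}
Fix $f$ as in Proposition \ref{P:f}. Let $\tau^\alpha[j]$ be the subspace of $\wt$ of $\fh$-weight $\alpha$ on which $\ad d_f(0)$ acts by $j$. For a non-zero weight vector $v$, put
\[
o_\alpha(v)=\max\{j\mid\tau^\alpha[j]v\neq0\}\in\ZZ\cup\{-\infty\}.
\]
The maximum exists because $f$ bounds $V$. Define the rational polyhedron
\[
\Pi(v)=\{h\in\fh_\RR\mid\alpha(h)+o_\alpha(v)\leqslant0\ \ \forall\,\alpha\in\Delta\}.
\]

\begin{lmma}\label{L:depth}
$\Pi(v)$ is non-empty for some $v$.
\end{lmma}

\begin{proof}
Let $\rho(v)$ be the least $\rho\geqslant0$ for which the system
\begin{equation}\label{LP}
\alpha(h)+o_\alpha(v)\leqslant\rho\qquad(\alpha\in\Delta)
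\end{equation}
has a solution $h\in\fh_\RR$. This is a linear program with integer constant terms, whose rows come from a fixed finite set of rational vectors. Its optimum is attained on a minimal face. By Cramer's rule, all the numbers $\rho(v)$ have a common denominator. So they have a least value $\rho$, and we must show that $\rho=0$.

Suppose that $\rho>0$. Fix $h$ such that the set $W$ of non-zero weight vectors satisfying \eqref{LP} is non-empty. For $v\in W$, let $I(v)$ be the set of $\alpha$ for which equality holds in \eqref{LP}. Choose $v\in W$ with $I(v)$ minimal.

Let $\tau^{(a)}$ be the $a$-eigenspace of $\ad(h+d_f(0))$. A non-zero weight vector lies in $W$ exactly when $\tau^{(a)}$ kills it for all $a>\rho$. Let $p\in\tau^{(\rho)}$ be a weight vector with $pv\neq0$. For $q\in\tau^{(a)}$ with $a\geqslant\rho$, the bracket $[q,p]\in\tau^{(a+\rho)}$ kills $v$, so $qpv=pqv$. Hence $pv\in W$ and $I(pv)\subseteq I(v)$. By minimality, $I(pv)=I(v)$.

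Iterating, for any $\alpha_1,\dots,\alpha_s\in I(v)$ we find weight vectors $p_i\in\tau^{(\rho)}$ of $\fh$-weight $\alpha_i$ with $p_1\cdots p_sv\neq0$. If $\alpha_1+\dots+\alpha_s=0$, this product preserves the $\fh$-weight and raises the eigenvalue of $d_f(0)$ by $s\rho$. Repeating the relation would contradict the fact that $f$ bounds $V$.

So $0$ is not in the convex hull of $I(v)$, and there is an $h'\in\fh_\RR$ with $\alpha(h')<0$ for all $\alpha\in I(v)$. For small $\varepsilon>0$, the element $h+\varepsilon h'$ satisfies all the inequalities \eqref{LP} strictly. Thus $\rho(v)<\rho$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:hw}]
As the $o_\alpha(v)$ are integers or $-\infty$, the polyhedra $\Pi(v)$ cut out only finitely many subsets of any ball in $\fh_\RR$. So their union has a point $h$ of least norm, say $h\in\Pi(v)$. It is the orthogonal projection of $0$ onto the affine span of a face of $\Pi(v)$. Hence $h\in\fh_\QQ$.

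For this pair $(f,h)$ we have $\tau^+v=0$. By the PBW theorem, $X=\cU(\tau^0)v$ is the top eigenspace of $\xi$ in $V$. It is irreducible over $\tau^0$ because $V$ is irreducible, and $V\cong\LL_{f,h}(X)$. It is non-trivial because $V$ is. On $X\cap V^\mu$ the value $(f,\lambda)$ is constant, so $X$ is null-bounded by Proposition \ref{P:f}. Lemma \ref{L:Levi} and Theorem \ref{T:bounded} give $X\in\cB(\fa_{f,h})$.

It remains to verify (R). Let $\re\mu(h')$ be bounded above on the weights of $X$. Choose a non-zero weight vector $v'\in X$ for which this number is close enough to its supremum that every $\tau^\alpha[j]\subseteq\tau^0$ with $\alpha(h')>0$ kills $v'$. Then $h\in\Pi(v')$, and $\alpha(h')\leqslant0$ whenever $\alpha(h)+o_\alpha(v')=0$. So $h+\varepsilon h'\in\Pi(v')$ for small $\varepsilon>0$. Since $h$ has least norm, $\langle h,h'\rangle\geqslant0$.
\end{proof}

\section{Isomorphism Classes of Irreducible Modules}\label{S8}

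\begin{ppsn}\label{P:iso}
Let $(f,h,X)$ be reduced. Then $V=\LL_{f,h}(X)$ is not null-bounded, and it determines $f$, $h$ and the isomorphism class of $X$.
\end{ppsn}

\begin{proof}
Suppose that $V$ is null-bounded. Choose $q\in\Gamma$ with $(f,q)>0$. If $(\mu,\lambda)$ is a weight with $\lambda\neq0$, choose $u$ with $(u,q)=1$ and $(u,\lambda)\neq0$. The $q$-string through this weight then has a non-trivial composition factor. By (V1) the string is unbounded above, although $f$ bounds $V$. So $D$ acts by zero. By Theorem \ref{T:bounded}, $V$ is then a $\cD$-module, and it is trivial because $\cD=D+[D,\cD]$. This contradicts the non-triviality of $X$.

Now let $V\cong\LL_{f_1,h_1}(X_1)$ for a second reduced triple. Proposition \ref{P:f} gives $f_1=f$. On $V$, the real parts of the eigenvalues of $h_1+d_f(0)$ are bounded above, while $h+d_f(0)$ is constant on $X$. So $\re\mu(h_1-h)$ is bounded above on the weights of $X$, and (R) gives $\langle h,h_1-h\rangle\geqslant0$. By symmetry, $\langle h_1,h-h_1\rangle\geqslant0$. Adding these, we get $\langle h-h_1,h-h_1\rangle\leqslant0$, so $h_1=h$. Both $X$ and $X_1$ are then the top eigenspace of $\xi$.
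\end{proof}

\section{The Final Theorem}\label{S9}

Theorems \ref{T:bounded} and \ref{T:hw}, together with Propositions \ref{P:tensor}, \ref{P:finite} and \ref{P:iso}, give our main result.

\begin{thm}\label{T:main}
Let $\wt$ be the twisted full toroidal Lie algebra attached to a finite-dimensional simple Lie algebra $\fg$, any $n\geqslant1$ commuting automorphisms of finite order, and any $c_1,c_2\in\CC$. The irreducible $\wt$-modules with finite-dimensional weight spaces are precisely the following.
\begin{enumerate}
\item The irreducible cuspidal $\cD$-modules, with $L\oplus\cZ$ acting by zero.
\item The tensor modules $T(U,M)$, where $U$ is a finite-dimensional irreducible $\gl_n$-module and $M$ is an admissible $\fg$-module with $\fg M\neq0$.
\item The modules $\LL_{f,h}(X)$, where $(f,h,X)$ is a reduced triple.
\end{enumerate}
The three classes are disjoint. Two modules in class (2), or in class (3), are isomorphic if and only if their parameters agree up to isomorphism.
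\end{thm}

We now specialize to the setting of \cite{PR}. A module is \emph{integrable} if $x(k)$ acts locally nilpotently for all $x\in\fg^\alpha_{\bar k}$ with $\alpha\neq0$. It has \emph{level zero} if all $K_v(0)$ act by zero. For each $\widehat G$-orbit $\omega$ of non-trivial finite-dimensional irreducible $\fg$-modules, fix a corresponding admissible module $M_\omega$ as in Proposition \ref{P:graded}.

\begin{crlre}\label{C:int}
Suppose that $\fg_{\bar0}\neq0$. The irreducible integrable Harish-Chandra modules of level zero on which $L$ acts non-trivially are the modules $T(U,M_\omega[\beta])$. They are parametrized bijectively by $U$, $\omega$ and $\beta\in\CC^n/\Lambda_{M_\omega}$.
\end{crlre}

\begin{proof}
Suppose that such a module $V$ is in class (3). Let $\alpha\neq0$ and $\fg^\alpha_{\bar k}\neq0$; such a pair exists since $\fh\ne0$. Choose $x\in\fg^\alpha_{\bar k}$ and $y\in\fg^{-\alpha}_{-\bar k}$ with $(x|y)\neq0$. As $\langle\cdot,\cdot\rangle$ is positive definite on $\fh_\RR$, we can scale $y$ so that $\alpha^\vee=[x,y]\in\fh$ satisfies $\alpha(\alpha^\vee)=2$.

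At level zero, $x(k+r)$, $y(-k-r)$ and $\alpha^\vee$ act as an $\mathfrak{sl}_2$-triple for every $r\in\Gamma$. Composing two of the resulting reflections shows that the weights of $V$ are stable under
\[
(\mu,\lambda)\mapsto(\mu,\lambda+\mu(\alpha^\vee)r).
\]
Since $f$ bounds $V$, we get $\mu(\alpha^\vee)=0$ for all weights. So every $\fg^\alpha_{\bar l}\otimes t^l$ with $\alpha\neq0$ acts by zero. The brackets
\[
[x(k+r),y(s-k-r)]=\alpha^\vee(s)+(x|y)K_{k+r}(s)\qquad(r,s\in\Gamma)
\]
then show that $\cZ$ acts by zero. The spaces $\fg^\alpha$ with $\alpha\neq0$ generate the simple algebra $\fg$, so $L$ acts by zero, a contradiction.

Hence $V=T(U,M)$. This module is integrable exactly when the homogeneous elements of each $\fg^\alpha$ with $\alpha\neq0$ are locally nilpotent on $M$. That holds if $\dim M<\infty$. Conversely, $\cU(\fg^0)z$ is finite-dimensional for a homogeneous weight vector $z\in M$, so local nilpotence and the PBW theorem give $\dim M<\infty$. Now apply Propositions \ref{P:graded} and \ref{P:tensor}.
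\end{proof}

\begin{rmk}
The final theorem of \cite{PR} takes $\beta$ modulo $\ZZ^n$. This identifies modules that differ by a shift of grading, and for a bijection with isomorphism classes $\ZZ^n$ has to be replaced by $\Lambda_{M_\omega}$. For example, let $n=1$, let $\sigma_1$ be the diagram automorphism of $\fg=\mathfrak{sl}_3$, and let $U$ be trivial. The kernel of $D$ has dimension $3$ in $T(U,\fg)$ and dimension $5$ in $T(U,\fg[1])$.
\end{rmk}

\begin{rmk}
If the eigenspaces of $D$ alone are finite-dimensional, then the admissible modules that occur in Theorem \ref{T:main} are finite-dimensional, and (R) forces $h=0$. For trivial automorphisms this is the situation of \cite{P,LPX}. Non-zero $h$ do occur in general, already without twisting. Take $\fg=\mathfrak{sl}_2$ and $h$ with $\alpha(h)=1$ for a root $\alpha$, so that $\fl=\mathfrak{sl}_2$. Then $(f,h,T(U,M))$ is reduced whenever the $\fh$-weights of $M$ are unbounded in both directions.
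\end{rmk}

\end{document}
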